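\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\title[A cohomological bound on the Cantor-Bendixson rank]{A cohomological proof of the genus bound on the Cantor-Bendixson rank of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The directions of the saddle connections of a translation surface with poles form a closed countable subset of the circle. Tahar proved that its Cantor-Bendixson rank is at most $2g+2$ in genus $g$, with better bounds when there is a single zero or a single pole. We give a short proof of all these bounds. A point of the $m^{th}$ derived set yields a chain of nested invariant sets, hence $m$ real cohomology classes. Stokes' formula shows that these classes satisfy at most one linear relation, and none when there is a single zero or a single pole.
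\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Bridgeland and Smith \cite{BS}, saddle connections of meromorphic differentials have been studied as geometric models for stable objects in triangulated categories. On a flat surface of finite area, their directions are dense. When the area is infinite, their directions form a closed countable set, see \cite{Au,BS,Ta1}, and one can ask how many times its isolated points must be removed before nothing is left. This number is the Cantor-Bendixson rank. It is expected to govern the growth of the number of saddle connections, and this has been confirmed for almost every surface of a hyperelliptic component slit along an invariant saddle connection, see \cite{AMPS}.

Aulicino \cite{Au} bounded the rank by the dimension of a stratum. Tahar \cite{Ta2} then obtained a bound that depends only on the genus. Both authors use $\omega$-limit sets to turn iterated accumulation of directions into nested invariant subsurfaces. The main step of \cite{Ta2} shows that the genus grows along any three such subsurfaces, by means of chord diagrams and estimates of angle defects. It is followed by an induction that tracks the genus and the boundary components, and by a separate study of the extremal cases.

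In this paper, we keep the idea of nested invariant sets but we do not study their topology. We attach to each of them a class in $H^{1}(X,\R)$, where $X$ is the underlying closed surface, and we bound the length of a chain by linear algebra. The class is a familiar one: it is the flux class of the area measure of the invariant set, dual to the asymptotic cycle of Schwartzman \cite{Sc}. Katok \cite{Ka} used such classes to bound the number of ergodic measures of a single flow by the genus. The link between these classes and areas of intersection is also known for pairs of cylinders, see \cite[Proposition 20]{Ho}. Our contribution is the independence of the classes along a chain whose direction varies (Lemma \ref{lem:key}).

\section{Statement of main results}

Throughout the paper, $X$ is a compact connected Riemann surface of genus $g$ and $\phi$ is a meromorphic $1$-form on $X$ with $n\geq1$ distinct zeroes and $p\geq1$ distinct poles. The set of directions of its saddle connections is denoted by $\Theta\subset\R/2\pi\mathbb{Z}$.

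\begin{defn}
Set $\Theta^{\star 0}=\Theta$ and let $\Theta^{\star(m+1)}$ be the set of non-isolated points of $\Theta^{\star m}$. The \textit{Cantor-Bendixson rank} of $(X,\phi)$ is the least $r\geq0$ for which $\Theta^{\star(r+1)}=\Theta^{\star r}$.
\end{defn}

Without zeroes or without poles, $\Theta$ would be empty or dense and the rank would be zero, so nothing is lost by assuming $n,p\geq1$.

\begin{thm}\label{thm:main}
The Cantor-Bendixson rank of $(X,\phi)$ is at most $2g+2$. It is at most $2g+1$ if $n=1$ or $p=1$, and at most $2g$ if $n=p=1$.

In both refinements, the condition $p=1$ can be replaced by the weaker condition that all residues of $\phi$ vanish.
\end{thm}

The first paragraph is Theorem 2.2 of \cite{Ta2}. The second is a small extension that the proof gives at no cost.

The paper is organized as follows:
\begin{itemize}
\item[-] Section 3 recalls the two standard facts of flat geometry that we use.
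\item[-] Section 4 constructs the invariant sets and their cohomology classes, and proves Theorem \ref{thm:main}.
\end{itemize}

\section{Flat geometry of meromorphic differentials}

\subsection{Translation structures}

Away from the zeroes and poles, the local primitives of $\phi$ are charts of a flat metric in which directions are well defined. A \textit{saddle connection} is a straight segment between two zeroes, possibly equal, with no zero in its interior. For a direction $\theta$, we consider the real closed form
$$\alpha_{\theta}=\operatorname{Im}(e^{-i\theta}\phi).$$
Its integral along a segment vanishes if and only if the segment is parallel to $\theta$. If $dA$ is the flat area form, then $\alpha_{\theta}\wedge\alpha_{\theta'}=\sin(\theta'-\theta)\,dA$.

\subsection{Core}

Saddle connections stay away from the poles, see \cite[Lemma 3.1]{Ta1}. The set $K$ below can be taken to be the core of the surface, introduced in \cite{HKK}.

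\begin{prop}\label{prop:core}
There is a compact set $K\subset X$ that contains every saddle connection and no pole.
\end{prop}

\subsection{Directional foliation}

We also need the classical decomposition of a surface by its critical trajectories, see \cite[\S 11.4]{St}, applied to the quadratic differential $e^{-2i\theta}\phi^{2}$.

\begin{prop}\label{prop:dec}
Fix a direction $\theta$ and regard it as horizontal. Remove from $X$ the zeroes, the poles, and the finitely many horizontal trajectories that join a zero to a zero or to a pole. What remains has finitely many components, and each of them is one of the following:
\begin{itemize}
\item[-] a domain of finite area bounded by horizontal saddle connections;
\item[-] a half-plane $\R\times(0,\infty)$ or a half-infinite cylinder $(\R/\ell\mathbb{Z})\times(0,\infty)$;
\item[-] a strip $\R\times(0,h)$ whose two ends converge to poles.
\end{itemize}
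In the last two cases, the first factor is horizontal.
\end{prop}

\section{Invariant sets and Cantor-Bendixson rank}

\subsection{Nested invariant sets}

Only finitely many trajectories of direction $\theta$ start from the zeroes, so the saddle connections of direction $\theta$ form a finite graph $\Gamma_{\theta}$ embedded in $X$. We call the components of $X\setminus\Gamma_{\theta}$ its \textit{faces}.

\begin{defn}
The \textit{invariant set} $S_{\theta}$ is the union of $\Gamma_{\theta}$ and of the faces that contain no pole.
\end{defn}

The set $S_{\theta}$ is compact, it contains no pole, and its topological boundary $\partial S_{\theta}$ lies in $\Gamma_{\theta}$. If $\theta\in\Theta$, then $\Gamma_\theta$ is nonempty and a face containing a pole is adjacent to at least one edge. In that case, $\partial S_{\theta}$ contains a whole saddle connection of direction $\theta$.

The next lemma plays the role of \cite[Lemmas 7.2 and 7.3]{Au} and \cite[Lemma 4.2]{Ta2}. We prove it directly from the strips, in the spirit of the proof in \cite{BS} that having no horizontal saddle connection is an open condition.

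\begin{lem}\label{lem:nest}
For every direction $\theta$, we have $S_{\theta'}\subset S_{\theta}$ for all $\theta'$ close enough to $\theta$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:dec} in direction $\theta$. The compact set $K$ meets each of the finitely many strips in a bounded subset of that strip. A segment of direction $\theta'$ that crosses a strip of width $h$ has length $h/|\sin(\theta'-\theta)|$. Hence, if $\theta'\neq\theta$ is close enough to $\theta$, no segment of direction $\theta'$ contained in $K$ crosses a strip.

Let $\gamma$ be a saddle connection of such a direction $\theta'$. It meets no strip, because it would have to cross it. It meets no half-plane and no half-infinite cylinder, because in one of its two orientations it would stay there forever. The domains of finite area are faces of $\Gamma_{\theta}$ without poles, so they lie in $S_{\theta}$. Therefore $\gamma\setminus S_{\theta}$ is contained in the union of the zeroes and of finitely many trajectories transverse to $\gamma$. This set is countable and open in $\gamma$, so it is empty. We have shown that $\Gamma_{\theta'}\subset S_{\theta}$.

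Now every component of $X\setminus S_{\theta}$ contains a pole and avoids $\Gamma_{\theta'}$. It thus lies in a face of $\Gamma_{\theta'}$ that contains a pole, and so it is disjoint from $S_{\theta'}$.
\end{proof}

\subsection{The class of an invariant set}

Let $\eta_{\theta}$ be the $1$-form on $X$ equal to $\alpha_{\theta}$ on $S_{\theta}$ and to zero elsewhere. It is closed, in the sense that it is locally the differential of a continuous, piecewise smooth function. This only needs checking near a point $x\in\partial S_{\theta}$. There, the local primitive $y$ of $\alpha_{\theta}$ with $y(x)=0$ vanishes along the edges of $\Gamma_\theta$ through $x$. So the function equal to $y$ on $S_{\theta}$ and to zero elsewhere is a continuous primitive of $\eta_{\theta}$.

Periods of $\eta_{\theta}$ along paths are defined by these local primitives, and they give a class $[\eta_{\theta}]\in H^{1}(X,\R)$. By construction,
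\begin{equation}\label{eq:per}
\int_{\gamma}\eta_{\theta}=
\begin{cases}
\int_{\gamma}\alpha_{\theta} & \text{if the path $\gamma$ lies in $S_{\theta}$,}\\
0 & \text{if the path $\gamma$ avoids the interior of $S_{\theta}$.}
\end{cases}
\end{equation}
Moreover, $\alpha_{\theta}$ is closed and vanishes along the boundary of every face. Stokes' formula on the faces contained in $S_\theta$ thus gives, for every continuous, piecewise smooth function $f$ on $X$,
\begin{equation}\label{eq:stokes}
\int_{S_{\theta}}df\wedge\alpha_{\theta}=0.
\end{equation}

\subsection{Cohomological upper bound}

A \textit{chain of length $m$} is a sequence of directions $\theta_{0},\dots,\theta_{m}\in\Theta$ such that consecutive directions are not parallel and
$$S_{\theta_{0}}\subset S_{\theta_{1}}\subset\dots\subset S_{\theta_{m}}.$$
Given a chain, we write $S_{j},\alpha_{j},\eta_{j}$ for $S_{\theta_{j}},\alpha_{\theta_{j}},\eta_{\theta_{j}}$, and we choose a saddle connection $\gamma_{j}\subset\partial S_{j}$ of direction $\theta_{j}$.

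For $1\leq k\leq m$, the set $S_{k}\setminus S_{k-1}$ has positive area. Indeed, $\gamma_{k-1}$ lies in $S_{k}$ and is transverse to $\partial S_{k}$, so some point of $\partial S_{k-1}$ is interior to $S_{k}$. Every neighborhood of this point meets the open set $X\setminus S_{k-1}$.

\begin{lem}\label{lem:key}
Consider a chain of length $m$. Suppose that $\lambda_{1}[\eta_{1}]+\dots+\lambda_{k}[\eta_{k}]=0$ in $H^{1}(X,\R)$, where $1\leq k\leq m$ and $\lambda_{k}\neq0$. Then:
\begin{itemize}
\item[(i)] $\phi$ has at least two distinct zeroes;
\item[(ii)] $k=m$;
\item[(iii)] $\phi$ has a nonzero residue.
\end{itemize}
\end{lem}

\begin{proof}
All periods of the combination along loops vanish, so there is a continuous, piecewise smooth function $f\colon X\to\R$ with
$$df=\lambda_{1}\eta_{1}+\dots+\lambda_{k}\eta_{k}.$$
We have $df=0$ outside $S_{k}$, and $df=\lambda_{k}\alpha_{k}$ on $S_{k}\setminus S_{k-1}$.

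The saddle connection $\gamma_{k-1}$ lies in $S_{k}$ and avoids the interior of $S_{j}$ for every $j<k$. By \eqref{eq:per},
$$\int_{\gamma_{k-1}}df=\lambda_{k}\int_{\gamma_{k-1}}\alpha_{k}\neq0.$$
Its two ends are therefore distinct, which proves (i).

Since $f$ is constant near each pole, the complex number $W=\int_{X}df\wedge\phi$ is well defined. By \eqref{eq:stokes},
$$\operatorname{Im}(e^{-i\theta_{j}}W)=\int_{X}df\wedge\alpha_{j}=\int_{X\setminus S_{j}}df\wedge\alpha_{j}.$$
For $j=k-1$, the last integral equals $\lambda_{k}\sin(\theta_{k-1}-\theta_{k})\operatorname{Area}(S_{k}\setminus S_{k-1})$, so $W\neq0$. For $j\geq k$, it vanishes, so $W$ is parallel to $\theta_{j}$. A nonzero vector cannot be parallel to both $\theta_{k}$ and $\theta_{k+1}$, which proves (ii).

Finally, Stokes' formula on the complement of small disks around the poles gives
$$W=-2\pi i\sum_{P\text{ pole}}f(P)\operatorname{Res}_{P}\phi.$$
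Since $W\neq0$, this proves (iii).
\end{proof}

The theorem now follows by counting dimensions in $H^{1}(X,\R)\cong\R^{2g}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p=1$, the only residue is zero by the residue theorem. It is therefore enough to prove the version of the statement with vanishing residues.

Suppose that $\Theta^{\star m}$ is nonempty, and pick $\theta_{m}\in\Theta^{\star m}$. For $j\geq1$, a direction $\theta_{j}\in\Theta^{\star j}$ is a limit of other directions of $\Theta^{\star(j-1)}$. By Lemma \ref{lem:nest}, we can choose among them a direction $\theta_{j-1}$, not parallel to $\theta_{j}$, such that $S_{\theta_{j-1}}\subset S_{\theta_{j}}$. We obtain in this way a chain of length $m$.

By Lemma \ref{lem:key}(ii), the classes $[\eta_{1}],\dots,[\eta_{m-1}]$ are linearly independent. Hence $m\leq2g+1$.

If $n=1$ or if all residues vanish, then $[\eta_{1}],\dots,[\eta_{m}]$ are linearly independent by Lemma \ref{lem:key}(i) or (iii). Hence $m\leq2g$.

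Suppose that both conditions hold. As $n=1$, the saddle connection $\gamma_{m}$ is a loop. As the residues vanish, $\phi$ defines a class in $H^{1}(X,\mathbb{C})$, and $\int_{\gamma_{m}}\phi\neq0$ shows that $\gamma_m$ is nonzero in $H_{1}(X,\R)$. By \eqref{eq:per}, the independent classes $[\eta_{1}],\dots,[\eta_{m}]$ all vanish on $\gamma_{m}$, so they lie in a proper subspace of $H^{1}(X,\R)$. Hence $m\leq2g-1$.

Thus $\Theta^{\star r}$ is empty for $r=2g+2$, $r=2g+1$ and $r=2g$ in the three respective cases, and the rank is at most $r$.
\end{proof}

For the sharpness of the bound in a given genus, we refer to the examples of \cite{Au} and their discussion in \cite{Ta2}.

\end{document}
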